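# Estimation of a random, time-varying lead-lag from non-synchronous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Rosenbaum and Yoshida estimated a constant time shift between two semimartingales with an accuracy given by the sampling mesh $\Delta$. We show that the same accuracy is attainable for the entire lag curve when the lag is an adapted random process. If the lag is Lipschitz and the covariation rate stays above some $\rho>0$, however small, the minimax rate is $\Delta$ in mean and $\Delta\log(1/\Delta)$ in uniform norm. The sampling times are arbitrary and the volatilities need only be bounded. Under microstructure noise the minimax rate in mean is $\Delta^{1/2}$. A continuous lag that merely preserves the order of time is recovered at rate $\Delta\log(1/\Delta)$ at almost every time at which the assets are correlated. The cost of a moving lag appears in the correlation: the constant in front of the rate is $\exp(\rho^{-2+o(1)})$, and consistent estimation breaks down at $\rho=(\log(1/\Delta))^{-1/2+o(1)}$.

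## 1. Introduction

When two assets absorb the same information at different speeds, one price follows the other with a delay. Hoffmann, Rosenbaum and Yoshida [10] modelled this by requiring $(X_t,Y_{t+\vartheta})$ to be a semimartingale for some constant $\vartheta$. They estimated $\vartheta$ from non-synchronous data by maximizing a shifted Hayashi–Yoshida covariation [9]. In data, however, the delay moves. Their own estimates change from day to day, and Huth and Abergel [11] find that lead-lag effects vary within the day.

The theory that followed [10] mostly keeps the lag constant in time. Koike [13] found the rate $n^{-3/2}$ for a small lag between two Brownian motions with constant correlation. Other work covers fractional drivers [6], scale-dependent lags [8] and point processes [15]. The closest contribution is Koike [14], who studies intraday variation of the lag through local spectral statistics. Applied work often aligns the two series by dynamic time warping or a related method [16, 17, 19]. We know of no earlier result that recovers a moving lag of macroscopic size at the rate of the mesh, or that lets the lag depend on the prices.

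### 1.1. Motivation

(1) We replace the shift $t+\vartheta$ by an unknown clock $\psi(t)=t+\vartheta_t$. The lag $\vartheta_t$ may be random, may react to past prices, and may change sign.

(2) We estimate the whole curve $t\mapsto\vartheta_t$. For Lipschitz lags the rate is the one obtained in [10] for a single number, and it is optimal. For arbitrary clocks we lose one logarithm. The predictability condition imposed on the sampling times in [10] is not needed, and noise is allowed.

(3) The two natural arguments fail for weakly correlated assets. If the lag moves at speed $\varepsilon$, a locally constant shift keeps only about $1/\varepsilon$ consecutive increments aligned, at any resolution. This is too few when $\rho^2\ll\varepsilon$. A search over all monotone alignments of $n$ increments faces exponentially many candidates, and a union bound again requires $\rho$ to be large enough. We use instead that a Lipschitz clock is nearly affine at *some* place and scale within each short time interval.

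(4) This search needs about $\varepsilon/\rho^2$ scales, so the constant in the rate is exponentially large in $\varepsilon/\rho^2$. We prove that no estimator avoids this, up to logarithmic factors in the exponent.

### 1.2. Organization of the paper

Section 2 defines the model. Section 3 describes the data and the estimators, and then states and discusses the results. The upper bounds are proved in Sections 4 and 5, and the lower bounds in the Appendix.

## 2. The lead-lag model

### 2.1. The Bachelier model

Let $W^1,W^2$ be independent Brownian motions, and let $\psi$ be a deterministic Lipschitz clock with $\psi'\ge\rho^2>0$. Set

$$
dX_t=dW^1_t,\qquad d\big(Y_{\psi(t)}\big)=\rho\,dW^1_t+\sqrt{\psi'(t)-\rho^2}\,dW^2_t. \tag{1}
$$

A move of $X$ at time $t$ is partly reproduced by $Y$ at time $\psi(t)$. Each of $X$ and $Y$ is a standard Brownian motion, so neither series alone says anything about $\psi$.

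### 2.2. Lead-lag between two semimartingales

Fix a horizon $T>0$, a maximal lag $\delta>0$ and a filtration $(\mathcal F_t)_{t\in\mathbb R}$ satisfying the usual conditions. Only increments of the prices matter. We call a process a semimartingale if its increments after each time form one.

**Assumption A.** The clock $\psi(t)=t+\vartheta_t$ is adapted, continuous and strictly increasing, with $|\vartheta_t|\le\delta$. The processes $X$ and $Y\circ\psi$ are continuous semimartingales. Their finite variation parts $A^X,A^Y$ and local martingale parts $M^X,M^Y$ satisfy

$$
|dA^X_t|\le dt,\qquad d\langle M^X\rangle_t\le dt,\qquad |dA^Y_t|\le d\psi(t),\qquad d\langle M^Y\rangle_t\le d\psi(t).
$$

Thus each asset has drift and volatility bounded by one in its own time. Any known bound reduces to this by a change of units. By the Kunita–Watanabe inequality,

$$
d\langle M^X,M^Y\rangle_t=c_t\,dt,\qquad c_t^2\le\psi'(t)\quad\text{a.e.}
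$$

Each $\psi^{-1}(u)$ is a stopping time. A constant $\vartheta$ gives the model of [10] with bounded coefficients.

## 3. Main results

### 3.1. The statistical model

**Assumption B.** Each asset is observed at finitely many random times in $\mathbb T=[-4\delta,T+4\delta]$. Every half-open subinterval of $\mathbb T$ of deterministic length $\Delta$ contains an observation time of each asset. An observation is the price plus an error $Z$ with $\mathbb Ee^{xZ}\le e^{vx^2/2}$ for all $x$, where $v\ge0$. The errors are mutually independent, and independent of $\mathcal F_\infty$ and the observation times jointly.

The observation times may depend on the prices in any way, including on their future. Put

$$
\Delta_*=\max\{\Delta,\sqrt{v\Delta}\}.
$$

Without noise, $\Delta_*=\Delta$. For uniform results we use one more condition, with parameters $\kappa\ge1$, $\varepsilon\in[0,\kappa]$ and $\rho\in(0,1]$.

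**Assumption C.** Almost surely, for all $s<t$,

$$
\kappa^{-1}(t-s)\le\psi(t)-\psi(s)\le\kappa(t-s),\qquad|\vartheta_t-\vartheta_s|\le\varepsilon(t-s),
$$

and either $c\ge\rho$ a.e. or $c\le-\rho$ a.e.

### 3.2. The estimation procedure

#### Preliminaries

Let $\widehat X_u$ be the mean of the observations of $X$ in $(u-\Delta_*,u]$. Write $\widehat X(I)=\widehat X_b-\widehat X_a$ for $I=(a,b]$, and define $\widehat Y$ likewise. This is a simple form of pre-averaging [12]. For a finite family $\Pi$ of pairs $(I,J)$ of such intervals, set

$$
\mathcal U(\Pi)=\sum_{(I,J)\in\Pi}\frac{\widehat X(I)\widehat Y(J)}{|I|},\qquad
\mathcal B(\Pi)=\sum_{(I,J)\in\Pi}\frac1{|I|}\int_{I\cap\psi^{-1}(J)}c_u\,du .
$$

The contrast $\mathcal U(\Pi)$ estimates $\mathcal B(\Pi)$. The latter vanishes unless the graph of $\psi$ meets one of the rectangles $I\times J$.

#### Construction of the estimator

Work with the parameters of Assumption C. Let $C_1$ be a large constant depending only on $\kappa$, and put

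$$
m=\lceil C_1\rho^{-2}\rceil,\qquad N=m^3,\qquad D=1+\lfloor32\kappa\varepsilon m\rfloor,
$$

$$
h_j=mN^j\Delta_*\ \ (0\le j\le D),\qquad \ell=h_D,\qquad w=\ell/\kappa,\qquad q=\lceil\kappa^2\rceil+1 .
$$

If $\ell>\min\{1/m,\delta/2\}$, set $\widehat\vartheta=0$. Otherwise proceed as follows.

*Segments.* Take $j<D$ and write $h=h_j$ and $g=h/(8\kappa)$. Take an interval $Q$ of the grid $h_{j+1}\mathbb Z$. Cut it into $m^2$ *blocks*, each made of $m$ *cells* of length $h$. A *segment* is a continuous function $\gamma$ on such an interval $Q$ with two properties:

- It is affine on each block, with slope in $[1/(2\kappa),2\kappa]$, and its values at the ends of the blocks lie in $g\mathbb Z$.
- Its increments $n_bg$ over the blocks satisfy $\sum_b|n_b-\bar n|\le3m^2$ for some integer $\bar n\in[1,16\kappa^2m]$.

We identify $\gamma$ with the $N$ pairs $(I,\gamma(I))$, where $I$ runs over the cells.

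*Chains.* The *box* $(i,p)$ is $[i\ell,(i+1)\ell]\times[pw,(p+q)w]$. A *chain of length $r$ from $(i,p)$* is a union of $r$ segments, one with its graph in each of the boxes

$$
(i,p_0),\ (i+1,p_1),\ \dots,\ (i+r-1,p_{r-1}),\qquad p_0=p,\quad 1\le p_k-p_{k-1}\le q .
$$

*Selection.* Fix $i$ with $i\ell\in[0,T]$. The *candidates* are the integers $p$ from $\lfloor(i\ell-\delta)/w\rfloor$ to $\lfloor(i\ell+\delta)/w\rfloor$. Let $R=\lfloor(2\delta/w+1)/q\rfloor$. Chains of length at most $R$ from candidates use only data in $\mathbb T$.

Say that $p$ is *supported at length $r$* if some chain $\Pi$ of length $r$ from $(i,p)$ has

$$
|\mathcal U(\Pi)|\ge\rho Nr/4 .
$$

Let $r(p)$ be the least $r\in\{1,\dots,R+1\}$ such that $p$ is supported at every length from $r$ to $R$. Let $\widehat p$ be the smallest candidate that minimizes $r(p)$, and set

$$
\widehat\vartheta_t=\widehat p\,w-i\ell,\qquad t\in[i\ell,(i+1)\ell).
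$$

The extreme values of $\mathcal U$ over chains obey a backward recursion. For fixed $\kappa,\varepsilon,\rho$, the estimator is therefore computable in time polynomial in $1/\Delta$.

#### An estimator for arbitrary clocks

The second estimator does not use $\kappa$, $\varepsilon$ or $\rho$. Let $r=\lceil\log(1/\Delta_*)\rceil$, with $\Delta_*<1$. Consider all integers $m\ge m_0$ with $m^3r\Delta_*\le\min\{1,\delta\}$, where $m_0$ is a large absolute constant.

For $t\in[0,T]$, take the first $r$ intervals of the grid $m^2\Delta_*\mathbb Z$ that lie to the right of $t$, and call them blocks. An *$m$-pattern at $t$* selects some of these blocks and maps each by an affine function $\gamma$ onto an interval with ends in $\Delta_*\mathbb Z$. We require that:

- the slopes lie in $[m^{-1/8},m^{1/8}]$;
- the images are disjoint and in increasing order;
- all images lie in one subinterval of $[-2\delta,T+2\delta]$ of length at most $m^3r\Delta_*$.

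Cutting each selected block into $m$ equal cells $I$ gives a family $\Pi$ of pairs $(I,\gamma(I))$. The pattern is *accepted* if $|\mathcal U(\Pi)|\ge m^{3/4}r$.

Take the smallest $m$ for which a pattern at $t$ is accepted. Let $y$ be the lowest end of an image among the accepted $m$-patterns at $t$, and set $\check\vartheta_t=y-t$. If no pattern is accepted, set $\check\vartheta_t=0$.

### 3.3. Convergence results

**Theorem 1.** *Suppose that Assumptions A, B and C hold. There is $C=C(\kappa,\delta,T)$ such that, with*

$$
K=(2/\rho)^{C(1+\varepsilon/\rho^2)},
$$

*we have, for all $t\in[0,T]$ and $x>0$,*

$$
\mathbb P\big(|\widehat\vartheta_t-\vartheta_t|>xK\Delta_*\big)\le2e^{-x}.
$$

*Moreover,*

$$
\mathbb E\sup_{t\in[0,T]}|\widehat\vartheta_t-\vartheta_t|\le CK\Delta_*\log(e+1/\Delta_*).
$$

The next result assumes nothing about the clock or the covariation beyond Assumption A.

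**Theorem 2.** *Suppose that Assumption A holds. Take a sequence of observation schemes satisfying Assumption B, with $\sum_n\Delta_{*,n}^3<\infty$. Almost surely, for almost every $t\in[0,T]$ with $c_t\ne0$,*

$$
\limsup_{n\to\infty}\frac{|\check\vartheta^{\,n}_t-\vartheta_t|}{\Delta_{*,n}\log(1/\Delta_{*,n})}<\infty .
$$

For the lower bounds, suppose that both assets are observed at the times $\Delta\mathbb Z\cap\mathbb T$, with Gaussian errors of variance $v\ge0$. Let $\mathcal R$ and $\mathcal R_\infty$ be the minimax risks over all models satisfying Assumptions A and C, for the $L^1[0,T]$ and $L^\infty[0,T]$ losses.

**Theorem 3.** *Let $\kappa\ge2$, $0\le\varepsilon\le1/2$ and $0<\rho\le1/2$, and put $\beta=\varepsilon/\rho^2$. There is $C=C(\delta,T)$ such that, whenever $\Delta_*\le1/C$:*

*(a)* $\ \mathcal R\ge C^{-1}(\Delta+\varepsilon\Delta_*)$;

*(b)* $\ \mathcal R_\infty\ge C^{-1}\varepsilon\Delta\log(1/\Delta)$;

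*(c)* $\ \displaystyle\mathcal R\ge C^{-1}\varepsilon\min\Big\{1,\ \Delta\exp\Big(\frac{\beta}{C\log^2(2+\beta)}\Big)\Big\}$.

For fixed $\varepsilon,\rho>0$, Theorems 1 and 3 give $\mathcal R\asymp\Delta_*$. Without noise they also give $\mathcal R_\infty\asymp\Delta\log(1/\Delta)$. Substituting a vanishing $\rho$ into Theorems 1 and 3(c) locates the point at which estimation fails.

**Corollary 1.** *Fix $\kappa\ge2$ and $\varepsilon\in(0,1/2]$, and let $v=0$ and $\Delta=1/n$. There is $C$ such that, for large $n$,*

$$
\rho^2\ge\frac{C\log\log n}{\log n}\ \Longrightarrow\ \mathcal R\le n^{-1/2},
\qquad\qquad
\rho^2\le\frac1{C\log n\,(\log\log n)^2}\ \Longrightarrow\ \mathcal R\ge\frac1C .
$$

### 3.4. Discussion

#### About the rate

Theorem 3(a) includes $\varepsilon=0$. When the covariation rate is only known to lie between two bounds, even a constant lag cannot be estimated faster than $\Delta$. So without noise, letting the lag move costs nothing in the rate. The faster rate of [13] relies on the correlation being constant.

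The two problems differ in their dependence on $\rho$. The constant $K$ is polynomial in $1/\rho$ when $\varepsilon\lesssim\rho^2$. By Theorem 3(c), it must grow almost exponentially in $\varepsilon/\rho^2$ beyond that range.

#### Related ideas

That a Lipschitz function is almost affine where its slope is almost maximal is an idea of Bates, Johnson, Lindenstrauss, Preiss and Schechtman [3]. Logarithmic thresholds for detecting a path in a lattice of independent Gaussian variables were found by Arias-Castro, Candès, Helgason and Zeitouni [1] and by Chatterjee and Zeitouni [5]. Here the products $\widehat X(I)\widehat Y(J)$ share factors, the path may depend on the data, and it has to be located.

Our proof of Theorem 3(c) follows [1] in applying the second moment method to a hierarchical random path, of the kind introduced in [4, 7]. We use non-monotone amplitudes, and a determinant bound in place of the predictability profile.

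#### Several lags

The authors of [10] propose adding a common factor without lag. Theorem 2 extends to finitely many factors, each with its own clock. Let $X=\sum_{a\le A}X^a$ and $Y=\sum_{a\le A}Y^a$, where the triples $(X^a,Y^a,\psi^a)$ satisfy Assumption A in independent filtrations. For $a\neq b$, the triple $(X^a,Y^b,\psi^b)$ satisfies it in the joint filtration, with $c=0$.

Since $\mathcal U$ is bilinear, Lemma 1 below can be applied to each of the $A^2$ pairs, with $\tau/A^2$ in place of $\tau$. The proof in Section 5 then runs with $\mathcal B=\sum_a\mathcal B^a$ and with $m_0$ depending on $A$. Almost surely, for large $n$, every accepted pattern meets one of the curves. Conversely, consider almost any $t$ at which $c^a_t\ne0$ and $\vartheta^a_t$ differs from the other lags. For each large fixed $m$, an $m$-pattern along the curve $\psi^a$ is eventually accepted.

#### What remains open

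The exponents in Theorems 1 and 3(c) differ by logarithmic factors, which leaves powers of $\log\log n$ in Corollary 1. We do not treat faster rates under joint smoothness of $\vartheta$ and $c$. Our constants are chosen to keep the proofs short and are too large for direct numerical use.

## 4. Proof of Theorem 1

### 4.1. Preliminaries

A continuous local martingale $M$ started at zero satisfies

$$
\mathbb P\big(\sup|M|\ge x,\ \langle M\rangle_\infty\le y\big)\le2e^{-x^2/(2y)}, \tag{2}
$$

also conditionally on the past at its starting time. Write $M^*=\sup|M|$. If $\langle M\rangle_\infty\le1$, integrating (2) gives $\mathbb E\exp((M^*)^2/8)\le5/3$.

Suppose that at most $\nu$ such martingales $M_k$ move on successive disjoint stochastic intervals after time $s$. Successive conditioning and Markov's inequality give

$$
\mathbb P\Big(\sum_k(M_k^*)^2\ge16\nu\ \Big|\ \mathcal F_s\Big)\le(5/3)^\nu e^{-2\nu}\le e^{-\nu}. \tag{3}
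$$

The same bound holds for conditionally independent variables with tails at most $2e^{-x^2/2}$.

### 4.2. The contrast function

For $\lambda\ge1$, call a deterministic family $\Pi$ a *$(\lambda,m)$-matching* if its intervals $I$ are disjoint, its intervals $J$ are disjoint, and each pair satisfies

$$
m\Delta_*\le|I|\le1/m,\qquad|I|/\lambda\le|J|\le\lambda|I| .
$$

**Lemma 1.** *Suppose that Assumptions A and B hold. There is an absolute constant $C_0$ with the following property. Let $\tau\in(0,1]$ and $m\ge C_0\lambda^2/\tau^2$, and let $\Pi$ be a $(\lambda,m)$-matching with at most $\nu$ pairs. Then*

$$
\mathbb P\big(|\mathcal U(\Pi)-\mathcal B(\Pi)|\ge\tau\nu\mid\mathcal F_s\big)\le C_0\exp\Big(-\frac{\tau^2\nu}{C_0\lambda^2}\Big)
$$

*on the event that every $I$ lies to the right of $s+\Delta_*$ and every $J$ lies to the right of $\psi(s)+\Delta_*$.*

*Proof.* All probabilities are conditional on $\mathcal F_s$, and $C$ denotes absolute constants.

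*Step 1: the martingale parts.* Index the pairs by $k$ and put

$$
\xi_k(u)=|I_k|^{-1/2}\int_s^u1_{I_k}(t)\,dM^X_t,\qquad
\eta_k(u)=|I_k|^{-1/2}\int_s^u1_{J_k}(\psi(t))\,dM^Y_t .
$$

Then $\langle\xi_k\rangle\le1$, $\langle\eta_k\rangle\le\lambda$ and $\sum_k\langle\xi_k,\eta_k\rangle_\infty=\mathcal B(\Pi)$. The $\xi_k$ move on disjoint intervals, and so do the $\eta_k$. By (3), outside an event of probability $2e^{-\nu}$,

$$
\sum_k(\xi_k^*)^2\le16\nu,\qquad\sum_k(\eta_k^*)^2\le16\lambda\nu. \tag{4}
$$

Integration by parts gives

$$
\sum_k\xi_k(\infty)\eta_k(\infty)-\mathcal B(\Pi)=\sum_k\int\xi_k\,d\eta_k+\sum_k\int\eta_k\,d\xi_k .
$$

On the event (4), each sum on the right has quadratic variation at most $16\lambda\nu$. By (2), the left side is smaller than $\tau\nu/2$ in absolute value, outside a further event of probability $4\exp(-\tau^2\nu/(512\lambda))$.

*Step 2: sampling, drift and noise.* Whatever the observation times are,

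$$
|\widehat X_u-X_u|\le\Delta_*+2\sup_{t\in[u-\Delta_*,u]}|M^X_t-M^X_{u-\Delta_*}|+|\bar Z_u|,
$$

where $\bar Z_u$ is the mean of at least $\Delta_*/(2\Delta)$ errors. Given the prices and the observation times, $\bar Z_u$ is sub-Gaussian with variance parameter at most $2v\Delta/\Delta_*\le2\Delta_*$. The same bound holds for $Y$, with the supremum taken for $M^Y$ over $\psi^{-1}([u-\Delta_*,u])$.

All $I_k$ and $J_k$ have length at least $\Delta_*$. So the averaging windows at the left ends of the $I_k$ are disjoint. The same is true at their right ends, and for the $J_k$. Apply (3) to these four families of windows, both to the martingales and to the errors. Outside an event of probability $8e^{-\nu}$, the squared errors $|\widehat X_u-X_u|^2$ and $|\widehat Y_u-Y_u|^2$ at all these ends sum to at most $C\nu\Delta_*$.

Let $\widehat\xi_k=|I_k|^{-1/2}\widehat X(I_k)$ and $\widehat\eta_k=|I_k|^{-1/2}\widehat Y(J_k)$. The drifts contribute at most $m^{-1/2}$ and $\lambda m^{-1/2}$ to these variables. Since $|I_k|\ge m\Delta_*$, we obtain in Euclidean norm

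$$
\|\widehat\xi-\xi(\infty)\|^2\le C\nu/m,\qquad\|\widehat\eta-\eta(\infty)\|^2\le C\lambda^2\nu/m .
$$

Together with (4) and the Cauchy–Schwarz inequality, this gives

$$
\Big|\mathcal U(\Pi)-\sum_k\xi_k(\infty)\eta_k(\infty)\Big|\le C\lambda\nu/\sqrt m\le\tau\nu/2
$$

when $C_0$ is large enough. ∎

### 4.3. Approximation of the clock

We now work under Assumption C. Put $p_i^*=\lfloor\psi(i\ell)/w\rfloor$. Over an interval of length $\ell$, the clock increases by an amount between $w$ and $\kappa^2w$. Hence $1\le p^*_{i+1}-p^*_i\le q$, and the graph of $\psi$ over $[i\ell,(i+1)\ell]$ lies in the box $(i,p_i^*)$.

**Lemma 2.** *The box $(i,p^*_i)$ contains a segment $\gamma$ whose cells, of length $h$, satisfy*

$$
\sum_I|I\cap\psi^{-1}(\gamma(I))|\ge Nh/2 .
$$

*Proof.* Let $a_j$ be the largest slope of a chord of $\psi$ over an interval of the grid $h_j\mathbb Z$ inside $[i\ell,(i+1)\ell]$. The sequence $a_j$ is nonincreasing and lies in $[1-\varepsilon,1+\varepsilon]$. So $a_j-a_{j+1}\le2\varepsilon/D$ for some $j<D$.

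Let $Q$ be an interval that attains $a=a_{j+1}$, and write $h=h_j$ and $g=h/(8\kappa)$. The slopes $s_I$ of $\psi$ over the $N$ cells of $Q$ have mean $a$ and are at most $a+2\varepsilon/D$. Therefore

$$
\sum_I|s_I-a|=2\sum_I(s_I-a)_+\le\frac{4\varepsilon N}D\le\frac{m^2}{8\kappa}.
$$

For a block $b$, put $V_b=h\sum_{I\subset b}|s_I-a|$. Then $\sum_bV_b\le m^2g$.

Define $\gamma$ at the ends of the blocks by rounding $\psi$ down to $g\mathbb Z$, and interpolate linearly. As $w/g$ is an integer, the graph stays in the box. The slopes are within $1/(8\kappa m)$ of $[1/\kappa,\kappa]$. If $\bar n$ is the integer nearest to $amh/g=8\kappa am$, then $|n_b-\bar n|\le3/2+V_b/g$. Hence $\sum_b|n_b-\bar n|\le3m^2$, and $\gamma$ is a segment.

At the ends of the cells of block $b$, the clock differs from its chord over $b$ by at most $V_b$. It therefore differs from $\gamma$ by at most $g+V_b$. Since $\psi^{-1}$ is $\kappa$-Lipschitz,

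$$
|I\cap\psi^{-1}(\gamma(I))|\ge h-2\kappa(g+V_b),\qquad I\subset b .
$$

The sum over all cells is at least $Nh-4\kappa m^3g=Nh/2$. ∎

**Lemma 3.** *If $C_1$ is large enough, there are at most $e^{5m^2r}$ chains of length $r$ from a given box.*

*Proof.* For a segment in a given box, there are at most $D$ choices of the scale, $N^D$ of $Q$, $9qN^D$ of the initial value and $16\kappa^2m$ of $\bar n$. The number of integer vectors of dimension $m^2$ with $\ell^1$ norm at most $3m^2$ is at most

$$
2^{m^2}\binom{4m^2}{m^2}\le32^{m^2}.
$$

Since $D\le1+32\kappa^2m$, the product of these numbers is at most $e^{4m^2}$ for large $m$. There are then at most $(qe^{4m^2})^r\le e^{5m^2r}$ chains. ∎

The segment of Lemma 2 thus collects a signal of order $\rho$ from each of $m^3$ cells, while describing it costs only order $m^2$.

### 4.4. Completion of the proof

Constants now depend on $\kappa,\delta,T$. We have

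$$
\log(m\ell/\Delta_*)=(3D+2)\log m\le C(1+\varepsilon/\rho^2)\log(2/\rho).
$$

If $\ell>\min\{1/m,\delta/2\}$, the error is at most $\delta\le Cm\ell$ and the theorem holds. Assume the contrary. Fix $i$ and write $p^*=p^*_i$, which is a candidate.

For $r\le R$, let $G_r$ be the event that

$$
|\mathcal U(\Pi)-\mathcal B(\Pi)|<\rho Nr/4 \tag{5}
$$

for every chain $\Pi$ of length $r$ from $(i,p)$ and every candidate $p$ with $|p-p^*|\le2qr$.

*Step 1: $\mathbb P(G_r^c)\le Cre^{-2r}$.* Put $s=i\ell-(2q+2)r\ell$. Then

$$
(2q+2)rw\le\psi(i\ell)-\psi(s)\le\kappa^2(2q+2)rw .
$$

Since $\Delta_*\le w$, each candidate involved in $G_r$ belongs to

$$
\mathcal P=\{p\text{ candidate}:\ \Delta_*\le pw-\psi(s)\le Crw\}.
$$

This set is $\mathcal F_s$-measurable and has at most $Cr+1$ elements.

Split a chain into $q$ families, according to the residue modulo $q$ of the first index of each box. Within a family, the vertical ranges of the boxes do not overlap. So each family is a $(2\kappa,m)$-matching with at most $Nr$ pairs.

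On $\{p\in\mathcal P\}$, apply Lemma 1 to each family, with $\nu=Nr$ and $\tau=\rho/(4q)$. If $C_1$ is large enough, (5) fails for a given chain with conditional probability at most $Ce^{-7m^2r}$. Lemma 3 and a sum over $p\in\mathcal P$ give the claim.

*Step 2: the selection rule.* Let $r_0\ge1$ be an integer, and suppose that $G_r$ holds for all $r_0\le r\le R$. We claim that $|\widehat p-p^*|<qr_0$.

If not, let $r_1=\lfloor|\widehat p-p^*|/q\rfloor$. Then $r_0\le r_1\le R$ and $qr_1\le|\widehat p-p^*|\le2qr_1$.

For each $r\in[r_0,R]$, the segments of Lemma 2 form a chain of length $r$ from $(i,p^*)$. Because $c$ has constant sign, this chain has $|\mathcal B|\ge\rho Nr/2$. By (5), $p^*$ is supported at length $r$. Hence $r(p^*)\le r_0$.

A chain of length $r_1$ from $(i,\widehat p)$ takes values in $[\widehat pw,(\widehat p+qr_1)w]$. Over the same times, $\psi$ takes values in $[p^*w,(p^*+qr_1)w]$. These intervals share at most one point, so $\mathcal B=0$ for every such chain. By (5), $\widehat p$ is not supported at length $r_1$. Thus $r(\widehat p)>r_1\ge r(p^*)$, contradicting the choice of $\widehat p$.

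*Step 3: conclusion.* Steps 1 and 2 give $\mathbb P(|\widehat p-p^*|\ge qr_0)\le Ce^{-r_0}$. Moreover,

$$
\sup_{t\in[i\ell,(i+1)\ell)}|\widehat\vartheta_t-\vartheta_t|\le(|\widehat p-p^*|+1)w+\varepsilon\ell .
$$

This proves the first assertion, after enlarging the constant in $K$. A union bound over the at most $T/\ell+1$ values of $i$, followed by integration of the tail, proves the second. ∎

## 5. Proof of Theorem 2

We omit the index $n$.

*Step 1: all patterns are estimated correctly.* We count the $m$-patterns for all $t\in[0,T]$ together. There are at most $C\Delta_*^{-2}\le Ce^{2r}$ choices of the first block and the lowest end of an image. There are at most $2^r$ choices of the selected blocks. The remaining ends form a nondecreasing sequence of fewer than $2r$ points among $m^3r+1$, which leaves at most

$$
\binom{m^3r+2r}{2r}\le(3m^3)^{2r}
$$

choices. The total is at most $Cm^{7r}$ when $m_0$ is large.

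Each pattern is an $(m^{1/8},m)$-matching with at most $mr$ pairs. Apply Lemma 1 with $\tau=m^{-1/4}$, $\nu=mr$ and $s=-10\delta$. For large $m_0$, the probability that

$$
|\mathcal U(\Pi)-\mathcal B(\Pi)|<m^{3/4}r \tag{6}
$$

fails for some $m$ and some $m$-pattern is at most

$$
C\sum_{m\ge m_0}m^{7r}\exp(-rm^{1/4}/C_0)\le Ce^{-3r}\le C\Delta_*^3 .
$$

By the Borel–Cantelli lemma, almost surely (6) holds for all patterns once $n$ is large. Fix such an outcome.

*Step 2: accepted patterns meet the curve.* By (6), an accepted $m$-pattern at $t$ has $\mathcal B\ne0$. So $\psi(u)$ lies in one of its images for some $u\in[t,t+2m^2r\Delta_*]$. Its lowest end $y$ therefore satisfies

$$
|y-\psi(t)|\le m^3r\Delta_*+\psi(t+2m^2r\Delta_*)-\psi(t). \tag{7}
$$

*Step 3: some pattern is accepted.* By Lebesgue's differentiation theorem, almost every $t$ with $c_t\ne0$ has the following properties. The derivative $a=\psi'(t)$ exists and lies in $(0,\infty)$, and as $x\downarrow0$,

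$$
|d\psi-a\,du|([t,t+x])=o(x),\qquad\int_t^{t+x}|c_u-c_t|\,du=o(x). \tag{8}
$$

Fix such a $t$. Then fix $m\ge m_0$ so large that $2m^{-1/8}\le a\le m^{1/8}/2$ and $|c_t|\ge8m^{-1/4}$.

Call a block *good* if the measure $|d\psi-a\,du|$ gives it mass at most $\Delta_*$. By (8), all but $o(r)$ of the $r$ blocks are good. Map each good block affinely onto the largest interval with ends in $\Delta_*\mathbb Z$ that is contained in its image under $\psi$. The slopes are within $3/m^2$ of $a$, and $|\gamma-\psi|\le2\Delta_*$ on the good blocks. For large $n$ this defines an $m$-pattern $\Pi$.

For each of its cells,

$$
|I\cap\psi^{-1}(\gamma(I))|\ge|I|-4m^{1/8}\Delta_*\ge|I|/2 .
$$

With (8), this gives $|\mathcal B(\Pi)|\ge(|c_t|/2-o(1))mr\ge3m^{3/4}r$ for large $n$. By (6), $\Pi$ is accepted.

The level selected by the estimator is therefore eventually at most this fixed $m$. Since $\psi$ is differentiable at $t$, (7) gives $|\check\vartheta_t-\vartheta_t|=O(r\Delta_*)$. ∎

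## Appendix: proof of Theorem 3

All lags below are deterministic, all priors are over such lags, and the prices vanish at the first observation time. For a window $H$, let $d_H(t)$ be the distance from $t\in H$ to the ends of $H$, with $d_H=0$ outside $H$.

We use the following testing argument twice. Place $\lfloor T/a\rfloor\ge1$ consecutive windows of length $a$ in $[0,T]$, and give them independent uniform signs. Suppose that on each window $\vartheta\ge\alpha d_H$ if the sign is $+$, and $\vartheta\le-\alpha d_H$ if it is $-$. Suppose also that the laws of the data given the two signs of any one window are within $1/2$ in total variation. Then any estimator has mean error at least $\alpha d_H(t)/4$ at $t\in H$. Integrating,

$$
\mathcal R\ge\alpha a/C. \tag{9}
$$

### A.1. Proof of (a) and (b)

*The term $\Delta$ in (a).* Take a constant lag $\vartheta\in\{\Delta/3,2\Delta/3\}$, and let

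$$
dX=dW^1,\qquad d(Y\circ\psi)=c\,dW^1+\sqrt{1-c^2}\,dW^2 .
$$

The shifted sampling times of $Y$ cut each sampling interval of $X$ into two pieces, of lengths $\Delta/3$ and $2\Delta/3$. Let $c=2\rho$ on the shorter piece and $c=\rho$ on the longer. For both lags, each increment of $X$ has covariance $2\rho\Delta/3$ with the same two increments of $Y$, and is uncorrelated with the others. The data have the same law, so $\mathcal R\ge T\Delta/6$.

*The term $\varepsilon\Delta_*$ in (a).* We may assume $\Delta_*\ge2\Delta$, so that $\Delta_*^2=v\Delta$. Use windows of length $a=\Delta\lfloor\Delta_*/\Delta\rfloor$, with $\vartheta=\pm\varepsilon d_H$ on each. For every clock take

$$
dX=dW^1,\qquad d(Y\circ\psi)=\rho\,dW^1+\sqrt{1/2-\rho^2}\,dW^2 .
$$

Changing one sign changes at most $a/\Delta$ sampled values of $Y$, each by at most $a/4$ in mean square. Conditioning on $W^1,W^2$ bounds the Kullback–Leibler divergence by $a^2/(8v\Delta)\le1/8$. Pinsker's inequality and (9) finish the proof of (a).

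*The Gaussian model on a window.* Noise can only increase the risk, so take $v=0$ from now on. Use model (1), with clocks that fix the ends of a window of $N$ sampling intervals and have slopes in $[1/2,3/2]$. Distinct windows carry independent increments.

Rescale time so that $\Delta=1$ and the window is $[0,N]$. The $2N$ observed increments in it have a centered Gaussian law $P_\psi$, with covariance

$$
\Sigma_\psi=\begin{pmatrix}\mathrm{Id}&\rho A\\ \rho A^\top&\mathrm{Id}\end{pmatrix},\qquad
A_{ij}=\big|(i-1,i]\cap\psi^{-1}((j-1,j])\big| .
$$

The row sums of $A$ equal $1$ and its column sums are at most $2$. So $\|A\|\le\sqrt2$, and the spectrum of $\Sigma_\psi$ lies in $[1-2^{-1/2},1+2^{-1/2}]$.

*Proof of (b).* Take $N=\lceil C_2^{-1}\log(1/\Delta)\rceil$. For each window $H$, consider the lag $\varepsilon d_H$. For small $\Delta$ there are at least $\Delta^{-1/2}$ such lags, at mutual uniform distance $\varepsilon N\Delta/2$. By the spectral bound, each law has Kullback–Leibler divergence at most $CN$ from the law with zero lag, with $C$ absolute. For $C_2$ large enough, Fano's inequality [18, Chapter 2] gives (b). ∎

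### A.2. A second moment bound

Let $P_0$ be the standard Gaussian law on $\mathbb R^{2N}$, and let $L_\psi=dP_\psi/dP_0$.

**Lemma 4.** *For two clocks as above, let $\mathcal C=\{1\le i\le N:|\psi_1(i)-\psi_2(i)|\le3\}$. Then*

$$
\mathbb E_0[L_{\psi_1}L_{\psi_2}]\le\exp(4\rho^2\,\#\mathcal C).
$$

*Proof.* Let $M=A_1A_2^\top$. Its entries are nonnegative and $\|M\|\le2$. Both covariance matrices have norm less than $2$, so Gaussian integration gives

$$
\mathbb E_0[L_{\psi_1}L_{\psi_2}]
=\det\big(\mathrm{Id}-(\Sigma_{\psi_1}-\mathrm{Id})(\Sigma_{\psi_2}-\mathrm{Id})\big)^{-1/2}
=\det(\mathrm{Id}-\rho^2M)^{-1}.
$$

The logarithm of the right side is $\sum_{k\ge1}\rho^{2k}\operatorname{tr}(M^k)/k$.

If $M_{ii'}>0$, then $\psi_1((i-1,i])$ and $\psi_2((i'-1,i'])$ meet a common unit interval. Hence

$$
\psi_1(i-1)<\psi_2(i')+1,\qquad\psi_2(i'-1)<\psi_1(i)+1 .
$$

Consider a closed walk that contributes to $\operatorname{tr}(M^k)$, and let $i$ be its largest index. By monotonicity, the step leaving $i$ gives $\psi_1(i-1)<\psi_2(i)+1$. The step entering $i$ gives $\psi_2(i-1)<\psi_1(i)+1$. The slopes are at most $3/2$, so $i\in\mathcal C$.

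Every contributing walk therefore visits $\mathcal C$, and

$$
\operatorname{tr}(M^k)\le k\sum_{i\in\mathcal C}(M^k)_{ii}\le k\,2^k\,\#\mathcal C .
$$

Sum over $k$, using $2\rho^2\le1/2$. ∎

### A.3. A random lag that rarely meets a given curve

We use Ball's theorem [2]: a section of $[-1/2,1/2]^d$ by a subspace of codimension $k$ has volume at most $2^{k/2}$. By the Brunn–Minkowski inequality, parallel sections are no larger. Consequently, let $V$ be uniform on this cube and let $\Lambda_1,\dots,\Lambda_k$ be linear forms. Then $(\Lambda_i(V))_{i\le k}$ has a density bounded by $2^{k/2}/\mathrm{Vol}$, where $\mathrm{Vol}$ is the volume of the parallelepiped spanned by the $\Lambda_i$.

**Lemma 5.** *Let $D\ge1$, $N=2^D$ and $L=1+\lfloor\log_2D\rfloor$. There is a random $1$-Lipschitz function $\zeta$ on $[0,N]$, vanishing at both ends, such that for every function $\varphi$, every $b>0$ and every $k\ge1$,*

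$$
\sum_{0<t_1<\dots<t_k<N}\mathbb P\big(|\zeta(t_i)-\varphi(t_i)|\le b\text{ for all }i\big)\le(CbDL^2)^k .
$$

*The sum is over integers, and $C$ is absolute.*

*Proof.* *Step 1: construction.* Let $\omega(i)$ be the largest power of $2$ that divides $i$. Put

$$
f_j=\frac{\omega(j+1)}{DL},\qquad0\le j<D .
$$

Then $\sum_jf_j\le1$. Among any $d$ consecutive indices $j$, one has $f_j\ge d/(2DL)$.

Attach independent variables $V_Q$, uniform on $[-1/2,1/2]$, to the dyadic intervals $Q\subset(0,N]$ of lengths $1,2,\dots,N/2$. Set

$$
\sigma=\sum_{j=0}^{D-1}f_j\sum_{|Q|=2^j}V_Q1_Q,\qquad\zeta(t)=\int_0^t\sigma-\frac tN\int_0^N\sigma .
$$

Since $|\sigma|\le1/2$, the function $\zeta$ is $1$-Lipschitz.

*Step 2: a tree of gaps.* The points $t_1,\dots,t_k$ cut $(0,N]$ into $k+1$ gaps $G_i$. Let $g_i$ be their lengths and $\lambda_i=\lfloor\log_2g_i\rfloor$ their levels. Rank the gaps by length, breaking ties by position. Call the largest one the root.

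Every other gap $G_i$ has a nearest larger gap on at least one side. Denote these by $G_-$ and $G_+$ when they exist, and call the smaller of them the parent of $G_i$. This defines a binary tree, the Cartesian tree of the gaps, whose shape determines their left-to-right order. Put $d_i=\lambda_{\mathrm{parent}(i)}-\lambda_i\ge0$.

Let $\Lambda_i(V)$ be the increment of $\zeta$ over $G_i$. We claim that, for each non-root gap, the distance from $\Lambda_i$ to the span of the forms of the larger non-root gaps is at least

$$
\frac{g_i(d_i+1)}{40DL}. \tag{10}
$$

There are at least $(d_i+1)/2$ integers $j$ with

$$
(\lambda_i-1)_+\le j\le(\lambda_{\mathrm{parent}(i)}-1)_+ .
$$

Choose one with $f_j\ge(d_i+1)/(4DL)$. Since $2^j>g_i/4$, some dyadic interval $Q$ of length $2^j$ has $|Q\cap G_i|\ge g_i/5$. The gaps $G_-$, $G_+$ and the root contain dyadic intervals $Q_-$, $Q_+$ and $Q_0$ of length $2^j$. Also, $Q$ meets no gap larger than $G_i$ other than $G_\pm$, because these have length at least $2^j$.

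Put $\alpha_\pm=2^{-j}|Q\cap G_\pm|$, or $\alpha_\pm=0$ if that gap does not exist, and put $\alpha_0=1-\alpha_--\alpha_+$. The function

$$
1_Q-\alpha_-1_{Q_-}-\alpha_+1_{Q_+}-\alpha_01_{Q_0}
$$

is the value of $\sigma$ at a coefficient vector $u$ of Euclidean norm at most $2/f_j$. Its integral vanishes over $(0,N]$ and over every non-root gap larger than $G_i$. Its integral over $G_i$ is at least $g_i/5$. So the forms of the larger non-root gaps vanish at $u$, while $\Lambda_i(u)\ge g_i/5$. This proves (10).

*Step 3: summation.* By Gram–Schmidt orthogonalization in decreasing rank, the volume spanned by the $k$ non-root forms is at least the product of the bounds (10). The vector $(\zeta(t_i))_{i\le k}$ is the image of the non-root increments under a matrix of determinant $\pm1$. By Ball's theorem, the probability in the lemma is at most

$$
(CbDL)^k\prod_{i\ne\mathrm{root}}\frac1{g_i(d_i+1)} .
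$$

A configuration is determined by the shape of its tree and the non-root lengths. There are at most $4^{k+1}$ shapes. The root has length at least $N/(k+1)$, so its level takes at most $k$ values.

Fix the shape and the level of the root, and sum over the other lengths, starting from the leaves. At any given level, $\sum1/g\le1$. Also $\sum_{d<D}1/(d+1)\le2L$. The products therefore sum to at most $k\,4^{k+1}(2L)^k$, and the lemma follows. ∎

### A.4. Proof of (c)

We may assume $\varepsilon>0$. On the rescaled window $H=[0,N]$, with $N=2^D$, consider the two random lags

$$
\vartheta^\pm=\frac\varepsilon3(\zeta\pm2d_H).
$$

They are $\varepsilon$-Lipschitz and vanish at the ends. Since $|\zeta|\le d_H$, they satisfy $\pm\vartheta^\pm\ge\varepsilon d_H/3$. Let $P^\pm$ be the corresponding mixtures of the laws $P_\psi$.

For two independent copies $\zeta_1,\zeta_2$, put

$$
O=\#\{0<i<N:|\zeta_1(i)-\zeta_2(i)|\le9/\varepsilon\}.
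$$

Let $z=e^{4\rho^2}-1\le C\rho^2$. Use Lemma 4, expand $(1+z)^O=\sum_kz^k\binom Ok$, and apply Lemma 5 conditionally on $\zeta_2$. This gives

$$
1+\chi^2(P^\pm,P_0)\le e^{4\rho^2}\,\mathbb E(1+z)^O\le e^{4\rho^2}\sum_{k\ge0}\Big(\frac{CDL^2}\beta\Big)^k .
$$

Suppose that $DL^2\le\beta/C_3$ for a large absolute constant $C_3$. Then also $\rho^2\le1/C_3$, and $\chi^2(P^\pm,P_0)\le1/4$. Each of $P^\pm$ is within $1/4$ of $P_0$ in total variation, so they are within $1/2$ of each other.

Return to the original time scale, and draw the signs and the functions $\zeta$ independently on the different windows. If $2^D\Delta\le\min\{T,\delta\}$, all these lags are admissible, and (9) gives

$$
\mathcal R\ge\varepsilon2^D\Delta/C .
$$

Take the largest $D\ge1$ that satisfies both constraints. Then either $2^{D+1}\Delta>\min\{T,\delta\}$, or $D+1\ge\beta/(C\log^2(2+\beta))$. In both cases (c) follows. If no such $D$ exists, then $\beta<C_3$, and (c) follows from (a). ∎
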